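\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\reals}{\mathbb R}
\newcommand{\call}{\mathcal L}
\newcommand{\E}{\mathcal E^1(M)}
\newcommand{\lag}{\langle}
\newcommand{\rg}{\rangle}
\newcommand{\swap}{(1\leftrightarrow 2)}
\def\qed{\rule{2.3mm}{2.3mm}}

\begin{document}

\title{\bf Conformal Changes of Dirac Structures: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One substitution turns the extended Courant bracket into an expression that is
visibly invariant under conjugation by a nowhere vanishing function. This gives
a short, self-contained proof of Wade's two main theorems on conformal Dirac
structures. Her hypothesis that the structure be locally spanned by the sections
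attached to admissible functions is not needed.
\end{abstract}

\section{Introduction}

In this paper, we give an elementary proof of the main results of
A.~Wade~\cite{W}. To bring Jacobi manifolds into Courant's theory~\cite{C}, she
introduced {\sl Dirac structures} of the bundle
$\E=(TM\times\reals)\oplus(T^*M\times\reals)$. These are the maximally isotropic
sub-bundles $L$ that are involutive for an extension of the Courant bracket. A
Jacobi bracket has a {\sl conformal change} $\frac1a\{af,ag\}$ for each function
$a$ without zeros (see~\cite{DLM}), and one asks for its counterpart for $L$.

When $L$ has a section $s=(Y,\theta)+(da,0)$, Wade constructs a sub-bundle $L^a$.
She proves that $\frac1a\{af,ag\}$ is a Lie bracket on the admissible functions
of $L$ \cite[Theorem~6.1]{W}, and that $L^a$ is a Dirac structure provided $L$ is
locally spanned by sections of the form $(X,\varphi)+(df,f)$
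\cite[Theorem~6.4]{W}. Her proof checks that $L^a$ is maximally isotropic,
computes its bracket of functions, and recovers involutivity from the Jacobi
identity. The last step uses the spanning hypothesis, and
\cite[Remark~6.6]{W} leaves open whether it can be dropped.

Later work describes conformal changes by a bundle automorphism of $\E$, called
$C_a$ below. Iglesias Ponte and Wade \cite[Section~2.4]{IW} state that it
preserves Dirac structures and leave the verification to the reader. The
literature supplies two ways to prove this. The first embeds the extended bracket
in the Courant bracket of $M\times\reals$ (see \cite{GM,IM} and
\cite[Section~3]{WZ}), where one can use invariance under the diffeomorphism
$(x,t)\mapsto(x,t+\ln|a(x)|)$. The second identifies it with the bracket of an
omni-Lie algebroid, defined through the Cartan calculus of an Atiyah algebroid
\cite{CL,V}, on which line bundle automorphisms act \cite[Section~4]{CLS}. Both
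require a second bracket, a comparison with Wade's bracket, and an invariance
property of the second bracket. One must then still relate $C_a$ to $L^a$.

Our proof stays on $M$ and uses only the product rule and the identities
$d\call_X=\call_Xd$ and $[\call_X,\call_Y]=\call_{[X,Y]}$. We replace the 1-form
$\alpha$ of a section $e=(X,\varphi)+(\alpha,f)$ by $\alpha-df$. The invariance
of the bracket under $C_a$ then amounts to cancelling $a$ against $a^{-1}$. It
remains to observe that Wade's formula for the elements of $L^a$ is
$C_a(ae+fs)$.

The ingredients are known. The map $C_a$ is taken from \cite{IW}, and pairs
$(X,\varphi)$ are treated as first order operators in \cite{GM,CL,V}. The map
$(\alpha,f)\mapsto\alpha-df$ is, up to sign, the classical Spencer operator. The
resulting splitting of 1-jets appears in \cite{CL}, and Crainic and Salazar
\cite{CS} apply it to the Lie algebroid of a Jacobi manifold. What we add is its
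use to reduce conformal invariance to inspection, together with the explicit
identity $L^a=C_a(L)$. This identity is suggested by \cite{IW}, but we have not
seen it written out.

The paper is arranged in the following way. Section~2 contains the definitions,
and Section~3 the substitution.

Section~4 treats admissible functions. It is needed only for the statement about
$\frac1a\{af,ag\}$.

In Section~5, we prove Wade's two theorems (Theorem~\ref{main} and
Theorem~\ref{functions}) and give an example in which the spanning hypothesis
fails.

\section{Extended Courant Bracket - Dirac Structures}

All objects are smooth. A section of $\E$ is written $e=(X,\varphi)+(\alpha,f)$,
with $X$ a vector field, $\alpha$ a 1-form and $\varphi,f$ functions. We put
$X\cdot f=i_Xdf$. For two sections $e_k=(X_k,\varphi_k)+(\alpha_k,f_k)$, the
pairing and the bracket of \cite[Section~3]{W} are
\begin{align*}
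\lag e_1,e_2\rg_+&=\tfrac12\big(i_{X_1}\alpha_2+\varphi_1f_2
   +i_{X_2}\alpha_1+\varphi_2f_1\big),\\
[e_1,e_2]&=\big([X_1,X_2],\ X_1\cdot\varphi_2-X_2\cdot\varphi_1\big)
   +(\alpha_{12},f_{12}),
\end{align*}
where
\begin{align}
\alpha_{12}&=\call_{X_1}\alpha_2-\tfrac12\,d\,i_{X_1}\alpha_2+\varphi_1\alpha_2
   +\tfrac12(f_2\,d\varphi_1-\varphi_1\,df_2)-\swap,\label{alpha}\\
f_{12}&=X_1\cdot f_2-\tfrac12\,i_{X_1}\alpha_2+\tfrac12\,\varphi_1f_2-\swap.
   \label{f}
\end{align}
Here $\swap$ stands for the whole preceding expression with the indices
exchanged.

\begin{dfn}{\rm
A {\sl Dirac structure of} $\E$ is a sub-bundle $L$ whose fibres are maximally
isotropic for $\lag.,.\rg_+$ and which satisfies
$[\Gamma(L),\Gamma(L)]\subset\Gamma(L)$.
}\end{dfn}

\section{A Rewriting of the Bracket}

To a section $e=(X,\varphi)+(\alpha,f)$ we attach
$$D=\call_X+\varphi \qquad\text{and}\qquad \beta=\alpha-df,$$
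where the operator $D$ acts both on functions and on 1-forms. Since $D$
determines $\varphi=D1$ and $X$, the triple $(D,\beta,f)$ determines $e$, and we
write $e=(D,\beta,f)$. This notation is used for sections only, not for elements
of a single fibre.

\begin{prop}\label{rewrite}
{\sl For sections $e_k=(D_k,\beta_k,f_k)$ with vector fields $X_k$, we have
\begin{align}
\lag e_1,e_2\rg_+&=\tfrac12\big(D_1f_2+D_2f_1+i_{X_1}\beta_2+i_{X_2}\beta_1\big),
  \label{pairing}\\
[e_1,e_2]&=\Big(D_1D_2-D_2D_1,\ \ D_1\beta_2-D_2\beta_1,\notag\\
 &\hspace{2.2cm}\tfrac12\big(D_1f_2-D_2f_1-i_{X_1}\beta_2+i_{X_2}\beta_1\big)\Big).
  \label{bracket}
\end{align}
}
\end{prop}

\noindent{\sl Proof:} Substituting $\alpha_k=\beta_k+df_k$ in the pairing and in
(\ref{f}) gives (\ref{pairing}) and the third entry of (\ref{bracket}). The first
entry is the identity
$$D_1D_2-D_2D_1=\call_{[X_1,X_2]}+X_1\cdot\varphi_2-X_2\cdot\varphi_1.$$
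For the second entry, differentiate (\ref{f}):
$$df_{12}=\call_{X_1}df_2-\tfrac12\,d\,i_{X_1}\alpha_2
  +\tfrac12(f_2\,d\varphi_1+\varphi_1\,df_2)-\swap.$$
Subtracting this from (\ref{alpha}) leaves
$(\call_{X_1}+\varphi_1)(\alpha_2-df_2)-\swap$, which is
$D_1\beta_2-D_2\beta_1$. \hfill\qed

\section{The Lie Algebra of Admissible Functions}

\begin{dfn}{\rm (\cite[Section~5]{W})
Given a Dirac structure $L$ of $\E$, we call a function $f$ {\sl admissible} if
$L$ has a section $(X_f,\varphi_f)+(df,f)$, that is, a section $(D_f,0,f)$. On the
space $A^\infty(L)$ of admissible functions we set
$$\{f,g\}_L=X_f\cdot g+\varphi_f\,g=D_fg.$$
}\end{dfn}

For sections with $\beta=0$, formulas (\ref{pairing}) and (\ref{bracket}) are
those of Weinstein's omni-Lie algebra~\cite{We}. The following result,
\cite[Proposition~5.2]{W}, therefore follows by his argument.

\begin{prop}\label{algebra}
{\sl The bracket $\{.,.\}_L$ is well defined and makes $A^\infty(L)$ a Lie
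algebra.}
\end{prop}

\noindent{\sl Proof:} By (\ref{pairing}), isotropy gives $D_fg=-D_gf$. So
$\{f,g\}_L$ is independent of the choice of $D_f$, bilinear and skew symmetric.
By (\ref{bracket}), the space $\Gamma(L)$ contains
$$\big[(D_f,0,f),(D_g,0,g)\big]=\big(D_fD_g-D_gD_f,\ 0,\ \{f,g\}_L\big).$$
Hence $\{f,g\}_L$ is admissible, with operator $D_fD_g-D_gD_f$. Applying this
operator to $h\in A^\infty(L)$ gives the Jacobi identity. \hfill\qed

\section{Conformal Changes of Dirac Structures}

Throughout this section, $a$ is a function on $M$ without zeros. Our first result
is \cite[Theorem~6.4]{W} with the spanning hypothesis removed.

\begin{thm}\label{main}
{\sl Suppose that a Dirac structure $L$ of $\E$ has a section
$s=(Y,\theta)+(da,0)$. Let $L^a$ be the image of the bundle map
$\Phi:L\to\E$ defined by
$$\Phi\big((X,\varphi)+(\alpha,f)\big)=(aX+fY,\ a\varphi-i_Y\alpha)+(\alpha,f).$$
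Then $L^a$ is a Dirac structure of $\E$, and $\Phi:L\to L^a$ is an isomorphism of
vector bundles.}
\end{thm}

The proof rests on one lemma, concerning the bundle automorphism of $\E$
\begin{equation}\label{Ca}
C_a\big((X,\varphi)+(\alpha,f)\big)=
\Big(X,\ \varphi+\frac{X\cdot a}{a}\Big)
+\Big(\frac{\alpha}{a}-\frac{f\,da}{a^2},\ \frac fa\Big).
\end{equation}
By the product rule, it acts on triples as
\begin{equation}\label{conj}
C_a(D,\beta,f)=\big(a^{-1}\circ D\circ a,\ a^{-1}\beta,\ a^{-1}f\big),
\end{equation}
where $a$ and $a^{-1}$ act by multiplication. In particular $C_aC_b=C_{ab}$, and
the inverse of $C_a$ is $C_{1/a}$.

\begin{lemma}\label{invariance}
{\sl For all sections $e_1,e_2$ of $\E$, we have
$$\lag C_ae_1,C_ae_2\rg_+=a^{-1}\lag e_1,e_2\rg_+
\qquad\text{and}\qquad [C_ae_1,C_ae_2]=C_a[e_1,e_2].$$
Consequently, $C_a$ maps Dirac structures to Dirac structures.}
\end{lemma}

\noindent{\sl Proof:} Insert (\ref{conj}) in (\ref{pairing}) and
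(\ref{bracket}). The vector fields $X_k$ do not change. Each product $D_jD_k$
becomes $a^{-1}\circ D_jD_k\circ a$, and each of the terms $D_j\beta_k$,
$D_jf_k$, $i_{X_j}\beta_k$ is multiplied by $a^{-1}$. \hfill\qed

\medskip

\noindent{\sl Proof of Theorem~\ref{main}:} For
$e=(X,\varphi)+(\alpha,f)\in L$, put
$$Se=ae+fs=(aX+fY,\ a\varphi+f\theta)+(a\alpha+f\,da,\ af)\ \in L.$$
If $Se=0$, the last entry gives $f=0$, and then $e=0$. So $S$ is a bundle
automorphism of $L$. The relations $\lag s,s\rg_+=0$ and $\lag e,s\rg_+=0$ read
$$Y\cdot a=0\qquad\text{and}\qquad f\theta+X\cdot a=-i_Y\alpha.$$
Using them in turn, we get from (\ref{Ca})
$$C_a(Se)=(aX+fY,\ a\varphi+f\theta+X\cdot a)+(\alpha,f)=\Phi(e).$$
Thus $\Phi=C_a\circ S$ is an isomorphism of $L$ onto $L^a=C_a(L)$, which is a
Dirac structure by Lemma~\ref{invariance}. \hfill\qed

\medskip

We now deduce Wade's other main result, \cite[Theorem~6.1]{W}.

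\begin{thm}\label{functions}
{\sl Under the hypotheses of Theorem~\ref{main}, the space $A^\infty(L)$ is stable
under multiplication by $a$, and both $\{f,g\}_L$ and
$$\{f,g\}^a=\frac1a\{af,ag\}_L$$
are Lie brackets on it. Moreover, $A^\infty(L^a)=A^\infty(L)$ and
$\{.,.\}_{L^a}=\{.,.\}^a$.}
\end{thm}

\noindent{\sl Proof:} The isomorphism $\Phi$ leaves $(\alpha,f)$ unchanged, so
$A^\infty(L^a)=A^\infty(L)$. Let $f,g$ lie in this space, and choose a section
$(D,0,f)$ of $L^a=C_a(L)$. By (\ref{conj}), $(a\circ D\circ a^{-1},0,af)$ is a
section of $L$. Hence $af$ lies in $A^\infty(L)$, as does $ag$, and
$$\{af,ag\}_L=a\,Dg=a\,\{f,g\}_{L^a}.$$
Now apply Proposition~\ref{algebra} to $L$ and to $L^a$. \hfill\qed

\begin{rmk}{\rm
The identity $L^a=C_a(L)$ shows that $L^a$ does not depend on the choice of
$(Y,\theta)$. In the notation of \cite[Section~2.4]{IW}, it says that
$L^a=L_{1/a}$.
}\end{rmk}

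\noindent{\bf Example.} Here is a case of Theorem~\ref{main} in which the
spanning hypothesis fails. On $\reals^4$, the closed 2-form
$\omega=dx\wedge dy+z\,dz\wedge dw$ defines the Dirac structure
$$L=\{(X,0)+(i_X\omega,f)\ |\ X\in T\reals^4,\ f\in\reals\}$$
(see \cite[Sections~2 and~3]{W}). The theorem applies with $a=e^y$ and
$s=(e^y\partial_x,0)+(da,0)$. Suppose that $i_X\omega$ is exact on an open set,
and put $P=X\cdot z$, $Q=X\cdot w$. The $dz\wedge dw$ component of
$d\,i_X\omega=0$ is
$$P+z(\partial_zP+\partial_wQ)=0,$$
so $X$ is tangent to the hyperplane $z=0$. Therefore the local sections of $L$ of
the form $(X,\varphi)+(df,f)$ do not span $L$ at any point of this hyperplane.

\end{document}
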